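\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ul}{\underline}
\newcommand{\mm}{\mathsf m}
\newcommand{\sss}{\mathsf s}
\newcommand{\xx}{\mathsf x}
\newcommand{\A}{\mathtt 1}
\newcommand{\B}{\mathtt 2}

\begin{document}

\title[Single clasp expansions]{Single clasp expansions for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find single clasp expansions of the Jones-Wenzl idempotents of every dominant weight for every simple Lie algebra. One expansion has products of quantum integers as coefficients, and another is taken in a basis of the web space. For the quantum $\mathfrak{sl}(N)$ and $\mathfrak{sp}(4)$ we also find expansions in linearly independent planar webs. These extend D.~Kim's theorem for $\mathfrak{sl}(3)$ to all $N$ and settle the case of $\mathfrak{sp}(4)$ which he left open.
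\end{abstract}

\maketitle

\section{Introduction}

The Jones-Wenzl idempotents \cite{Jones,Wenzl} bring all irreducible representations of the quantum $\mathfrak{sl}(2)$ into the Temperley-Lieb calculus. Their analogues for a simple Lie algebra $\mathfrak g$ are Kuperberg's \emph{clasps} \cite{Kup}, the projections of tensor products of fundamental representations onto their top summands. To compute with a clasp one has to expand it. A \emph{single clasp expansion} writes it as a linear combination of webs attached to one smaller clasp, so it is a linear recursion.

For $\mathfrak{sl}(2)$ such an expansion is due to Frenkel and Khovanov \cite{FK}, and it underlies Morrison's formula for all the coefficients of the idempotent \cite{Mor}. Kim \cite{Kim} obtained single clasp expansions for all weights of $\mathfrak{sl}(3)$ and for the weights $(n,0)$ and $(0,n)$ of $\mathfrak{sp}(4)$. He left open the weights $(a,b)$ of $\mathfrak{sp}(4)$ with $ab\ne0$.

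Later work turned to \emph{triple clasp expansions}. Elias conjectured their coefficients for $\mathfrak{sl}(N)$ and proved the conjecture for $N\le4$ \cite{Elias}, and Martin and Spencer proved it for all $N$ \cite{MS}. Bodish treated $\mathfrak{sp}(4)$ \cite{Bod}, and Bodish and Wu treated $G_2$ \cite{BW}. The terms of these recursions contain three clasps, all of which grow with the weight. Cautis described clasps as limits of powers of the full twist \cite{Cau}. We know of no single clasp expansion in a basis of webs for general weights beyond $\mathfrak{sl}(3)$.

We give two single clasp expansions which hold for every $\mathfrak g$, every dominant weight and every order of the strands. In both of them a bounded number of strands is pulled across the others into a vertex taken from a fixed finite list. In Theorem~\ref{product} the vertices are finitely many small clasps, and each coefficient is an explicit ratio of products of quantum integers, up to a sign and a power of $q$. In Theorem~\ref{basis} the webs form a basis, and the coefficients are given by one closed formula. Its denominator and the size of its vertices are the best possible.

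We also give two expansions without crossings. Theorem~\ref{sln} expands every $\mathfrak{sl}(N)$ clasp in linearly independent ladders with product coefficients, and for $N=3$ these are Kim's coefficients. Theorem~\ref{sp4} expands the $\mathfrak{sp}(4)$ clasp of weight $(a,b)$ in a basis of planar webs. Some of these coefficients are not ratios of products of quantum integers, so this feature of Kim's formulas does not persist. For the remaining types, including $G_2$, our webs have crossings, and we do not rewrite them in a planar basis.

The algebraic input is Lemma~\ref{key}, whose ingredients are known. The denominator is the quantum form of Kashiwara's $b$-function \cite{Kas}; see also \cite{ES}. Formulas with negative powers of generators go back to Malikov, Feigin and Fuks \cite{MFF}, the quotient of singular vectors that we use was studied by Kuroki \cite{Kur}, and our induction is the one behind the dynamical Weyl group \cite{EV}. We include a proof because we need the exact normalization and degrees. The proof of Theorem~\ref{sln} is a form of the fusion procedure, and its two-strand operators should be compared with the $R$-matrices of exterior powers in \cite{DF}.

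Section~\ref{back} fixes notation and attaches a linear functional to each clasped web. Section~\ref{all} contains the expansions for an arbitrary $\mathfrak g$. Sections~\ref{secsl} and \ref{secsp} treat $\mathfrak{sl}(N)$ and $\mathfrak{sp}(4)$. Section~\ref{app} gives applications, and three lemmas are proved in section~\ref{lemmas}.

\section{Clasps and algebraic background}\label{back}

\subsection{Quantum groups and clasps}

We follow \cite{Jan}. The quantum group $U$ of $\mathfrak g$ is taken over $\mathbb C(q)$, with
$$\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .$$
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. We write $\alpha_i$ and $\omega_i$ for the simple roots and the fundamental weights, $\rho=\sum\omega_i$, and $h$ for the Coxeter number. Short roots have $(\alpha,\alpha)=2$. We put $[n]=(q^n-q^{-n})/(q-q^{-1})$, so our $q$ is the $q^{1/2}$ of \cite{Kim}. A subscript $\beta$ means that $q$ is replaced by $q_\beta=q^{(\beta,\beta)/2}$, and $q_i=q_{\alpha_i}$. An element of the root lattice is written $\gamma=\sum\gamma_i\alpha_i$, so that $q^{(\omega_i,\gamma)}=q_i^{\gamma_i}$.

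Let $V_\nu$ be the irreducible module with highest weight vector $v_\nu$. In a tensor product of such modules, the product of the highest weight vectors is the \emph{top vector}, and $\eps$ denotes the coefficient of the top vector. The \emph{depth} of a weight vector is the top weight minus its weight. We write $\pi$ for the projection onto the top summand and $\iota$ for the inclusion of that summand, both normalized to preserve top vectors. Throughout,
$$X=V_{\omega_{i_1}}\ot\cdots\ot V_{\omega_{i_n}},\qquad \lambda=\sum_j\omega_{i_j}=\sum_ia_i\omega_i ,$$
and $i_j$ is the \emph{color} of the $j$-th strand. The clasp on $X$ is $J_X=\iota\pi$.

Fix a dominant weight $\mu\neq0$. If $\lambda-\mu$ is dominant, put
$$H(X)=\Hom_U(X,V_{\lambda-\mu}\ot V_\mu),\qquad P_X=\iota\pi\in H(X).$$
Otherwise put $H(X)=0$. When $\mu$ is fundamental, $H(X)$ is the space of webs on $X$ which end in one clasp of weight $\lambda-\mu$ and one free strand, and $P_X$ is the clasp of weight $\lambda$ seen in this space. Thus a single clasp expansion is an expansion of $P_X$. As with the non-segregated clasps of \cite{Kim}, the strands may enter the smaller clasp in any order.

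\subsection{The functional of a web}

Choose a reduced word $w_0=s_{j_1}\cdots s_{j_r}$ for the longest element of the Weyl group, and put
$$\beta_t=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t},\qquad k_t=\langle\mu,\beta_t^\vee\rangle,\qquad n_t=\langle\lambda+\rho,\beta_t^\vee\rangle .$$
The lowest weight vector $\bar v=F_{j_r}^{(k_r)}\cdots F_{j_1}^{(k_1)}v_\mu$ has depth
$$\delta=\mu-w_0\mu .$$
Let $U^\pm_\delta\subset U^{\pm}$ be the part of weight $\pm\delta$, and define $\chi$ on $U^-_\delta$ by $yv_\mu=\chi(y)\bar v$. For $f\in H(X)$ and $x\in X$ of depth $\delta$, let $\hat f(x)$ be the coefficient of $v_{\lambda-\mu}\ot\bar v$ in $f(x)$. Put $\mu_i^*=\langle-w_0\mu,\alpha_i^\vee\rangle$.

\begin{lem}\label{hat}
The map $f\mapsto\hat f$ is injective, and $\hat f$ vanishes on the image of each $F_i^{\mu_i^*+1}$. If $\pi(x)=yv_\lambda$ with $y\in U^-_\delta$, then $\hat P_X(x)=\chi(y)$.
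\end{lem}

\begin{proof}
The map $\eps\ot1$ commutes with $U^-$, which gives the last two claims. If $\hat f=0$, the image of $(\eps\ot1)f$ is a graded $U^-$-submodule of $V_\mu$ without $\bar v$, so it is zero. Every nonzero highest weight vector of $V_{\lambda-\mu}\ot V_\mu$ has a nonzero component in $v_{\lambda-\mu}\ot V_\mu$. Hence $f=0$.
\end{proof}

For any integral weight $\lambda$ we define
\begin{align}
B(\lambda)&=\prod_{\beta>0}\ \prod_{m=1}^{\langle\mu,\beta^\vee\rangle}\bigl[\langle\lambda+\rho,\beta^\vee\rangle-m\bigr]_\beta ,\label{B}\\
u(\lambda)&=E_{j_1}^{n_1}\cdots E_{j_r}^{n_r}\,E_{j_r}^{k_r-n_r}\cdots E_{j_1}^{k_1-n_1}.\label{u}
\end{align}
The second product is taken in the skew field of fractions of the Ore domain $U^+$. For dominant $\lambda$, we have $B(\lambda)\ne0$ exactly when $\lambda-\mu$ is dominant. We also put
$$d=\sum_{\beta>0}\langle\mu,\beta^\vee\rangle\beta=h\mu .$$
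The last equality holds because the sum is a linear function of $\mu$ which commutes with the Weyl group, and whose trace is the number of roots.

\begin{lem}\label{key}
There are $u_\gamma\in U^+_\delta$, independent of $\lambda$, such that
$$u(\lambda)=\sum_\gamma q^{(\gamma,\lambda)}u_\gamma ,$$
where $\gamma$ runs over the elements of the root lattice with $|\gamma_i|\le d_i-\delta_i$ and $\gamma_i\equiv d_i-\delta_i \pmod 2$ for all $i$. For $x\in X$ of depth $\delta$,
$$\eps(u(\lambda)x)=\begin{cases}B(\lambda)\hat P_X(x)&\text{if $\lambda-\mu$ is dominant,}\\0&\text{otherwise.}\end{cases}$$
\end{lem}

The proof is in section~\ref{lemmas}. In particular $\delta_i\le d_i$. For $\mathfrak{sl}(3)$, $\mu=\omega_1$ and $\lambda=(a,b)$, we get $B=[a][a+b+1]$ and $u=[a+1]E_1E_2-[a]E_2E_1$.

\subsection{Webs with crossings}

We use the braiding of \cite[Theorem 7.3]{Jan}, rescaled to preserve top vectors. It is the flip, followed by a diagonal operator and by an element of $1+U^-_{<0}\ot U^+_{>0}$. Hence the crossing $c\colon V_\omega\ot V_{\omega'}\to V_{\omega'}\ot V_\omega$ satisfies
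\begin{equation}\label{cross}
(\eps\ot1)\,c(x\ot y)=q^{(\omega',\operatorname{depth}x)}\eps(y)\,x .
\end{equation}

For a set $S$ of strands, let $X_S$ be their tensor product and $\lambda_S=\sum s_i\omega_i$ its top weight. Let $c_S\colon X\to X_{S^c}\ot X_S$ move the other strands to the left by these crossings, keeping their order. For a \emph{vertex} $f\in H(X_S)$ we define the web
$$D_S(f)=(\pi\ot1)(1\ot f)\,c_S\in H(X).$$
The clasp of weight $\lambda_S-\mu$ in $f$ is absorbed by $\pi$. So for fundamental $\mu$ a vertex may be replaced by an intertwiner between tensor products of fundamental representations.

Fix a weight basis containing $v_{\omega_i}$ in each $V_{\omega_i}$. A \emph{pure tensor} is a product of basis vectors, and its \emph{support} is the set of strands where the factor is not the top vector. For a pure tensor $x\in X_S$, let $\tilde x\in X$ be obtained by inserting top vectors. Let $L_j$ be the total depth of the factors of $\tilde x$ to the left of the strand $j$, and put
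$$\ell_S(x)=\sum_{j\notin S}(\omega_{i_j},L_j).$$
By \eqref{cross}, the functional of $D_S(f)$ vanishes on pure tensors whose support is not contained in $S$. For $x$ of depth $\delta$ and $e\in U^+_\delta$, equation \eqref{cross} and the formula for $\Delta E_i$ give
\begin{equation}\label{insert}
\widehat{D_S(f)}(\tilde x)=q^{\ell_S(x)}\hat f(x),\qquad \eps(e\tilde x)=q^{(\lambda-\lambda_S,\delta)-\ell_S(x)}\eps(ex).
\end{equation}

\subsection{Strings}

A \emph{string} is a sequence of strands and of \emph{letters}, a letter being the index of a simple root. We read it from left to right as a vector. A strand tensors on the right with its top vector, and a letter $i$ applies $F_i$ to everything read so far. The strings with the strands of $X$ span $X$, by induction on $n$. We will use them to test planar webs.

\section{Single clasp expansions for all simple Lie algebras}\label{all}

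\subsection{An expansion with product coefficients}

For $\mathfrak{sl}(2)$ and $\mu=\omega_1$, the usual recursion for the quantum symmetrizer reads
$$P_X=\frac1{[n]}\sum_{p=1}^nq^{2p-n-1}D_{\{p\}}(\mathrm{id}).$$
This is the first case of the next theorem. In general one strand is replaced by at most $d_i$ strands of each color $i$.

Number the strands of color $i$ by $1,\dots,a_i$ from the left. Then a set $S$ of strands is a family of subsets $S_i\subset\{1,\dots,a_i\}$, with $|S_i|=s_i$. We call $S$ \emph{small} if $s_i\le d_i$ for all $i$, and $s_i=a_i$ whenever $a_i\le d_i$. For a small set we put
$$\kappa_S=\prod_{i:\ a_i>d_i}(-1)^{d_i-s_i}\,q_i^{\sum_{p\in S_i}(2p-a_i-1)}\qbin{a_i-s_i-1}{d_i-s_i}_{\alpha_i}.$$

\begin{thm}\label{product}
Let $\mathfrak g$ be any simple Lie algebra, and let $\mu\ne0$ and $\lambda-\mu$ be dominant. Then
$$P_X=\sum_S\kappa_S\,\frac{B(\lambda_S)}{B(\lambda)}\,D_S(P_{X_S}),$$
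where $S$ runs over the small sets for which $\lambda_S-\mu$ is dominant.
\end{thm}

\begin{proof}
We start with an identity for the elementary symmetric functions $e_m$. Let $1\le N\le a$, and suppose that $q^{N-1},q^{N-3},\dots,q^{1-N}$ all occur among $Y_1,\dots,Y_a$. Then
\begin{equation}\label{sym}
\sum_{k=0}^{a-N}(-1)^k\qbin{N+k-1}{k}e_{N+k}(Y_1,\dots,Y_a)=1 .
\end{equation}
Indeed, we may assume that these values are $Y_1,\dots,Y_N$. Their product is $1$, so
$$\prod_{p\le a}(1+tY_p)\prod_{p\le N}(1+t^{-1}Y_p^{-1})^{-1}=t^N\prod_{p>N}(1+tY_p).$$
Expanding in $t^{-1}$ by the $q$-binomial theorem and taking the coefficient of $t^N$ gives \eqref{sym}.

By Lemma~\ref{hat}, it is enough to compare the functionals of the two sides of the theorem on a pure tensor $x$ of depth $\delta$. Let $T$ be its support, and let $L_j$ be its depth to the left of the strand $j$. Only the sets $S\supset T$ contribute. For these, \eqref{insert} and Lemma~\ref{key} applied to $X_S$ give
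$$B(\lambda_S)\,\widehat{D_S(P_{X_S})}(x)=\sum_\gamma q^{(\gamma,\lambda)}\eps(u_\gamma x)\prod_{j\notin S}q^{(\omega_{i_j},\,2L_j-\delta-\gamma)} .$$
By the same lemma the right side is zero when $\lambda_S-\mu$ is not dominant, so we may sum over all small sets containing $T$. Since $B(\lambda)\hat P_X(x)=\sum_\gamma q^{(\gamma,\lambda)}\eps(u_\gamma x)$, it remains to prove that for each $\gamma$
$$\sum_{S\supset T}\kappa_S\prod_{j\notin S}q^{(\omega_{i_j},\,2L_j-\delta-\gamma)}=1 .$$

This sum is a product over the colors, and a color with $a_i\le d_i$ contributes $1$. Fix a color with $a=a_i>d_i$ and put $N=a-d_i$. Let $l_p$ be the coefficient of $\alpha_i$ in $L_j$, where $j$ is the $p$-th strand of color $i$. Define
$$g_p=2l_p-\delta_i-\gamma_i+a+1-2p ,$$
and put $Y_p=q_i^{g_p}$ for $p\notin T_i$ and $Y_p=0$ for $p\in T_i$. We have $\sum_{p\in S_i}(2p-a-1)=\sum_{p\notin S_i}(a+1-2p)$. Therefore the contribution of the color $i$ is the left side of \eqref{sym}, with $q_i$ in place of $q$ and $k=d_i-s_i$.

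We check the hypothesis of \eqref{sym}. Each strand of $T_i$ has depth at least $\alpha_i$. In particular $|T_i|\le\delta_i<a$, so some index lies outside $T_i$. For the first such index, $l_p\ge p-1$, and so $g_p\ge a-1-\delta_i-\gamma_i\ge N-1$. For the last one, $l_p\le\delta_i-(a-p)$, and so $g_p\le\delta_i-\gamma_i-a+1\le1-N$. If $p<p'$ are consecutive indices outside $T_i$, then $l_{p'}-l_p\ge p'-p-1$, and so $g_{p'}\ge g_p-2$. Finally, every $g_p$ has the parity of $N-1$. Hence the $g_p$ with $p\notin T_i$ take all the values $N-1,N-3,\dots,1-N$.
\end{proof}

\begin{exa}
Let $\lambda=(a,b)$ be a weight of $G_2$, with $\dim V_{\omega_1}=7$. For $\mu=\omega_1$ we have $(d_1,d_2)=(12,6)$ and
$$B=[3]^{-2}[a][a+3b+3][2a+3b+3][2a+3b+4][3a+3b+3][3a+6b+6].$$
For $\mu=\omega_2$ we have $(d_1,d_2)=(18,12)$.
\end{exa}

\subsection{An expansion in a basis}

The webs of Theorem~\ref{product} are linearly dependent in general. We now construct a basis with smaller vertices. In this subsection $\mu$ is fundamental.

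For a graded $U^-$-submodule $M\subset X$, let $\overline M$ be the part of depth $\delta$ of $M/\sum_iF_i^{\mu_i^*+1}M$. Let $X^\circ\subset X$ be the $U^-$-submodule spanned by the pure tensors of full support. For each sequence of colors choose, once and for all, a set $\mathcal B(X)$ of pure tensors which gives a basis of $\overline{X^\circ}$. This set is empty unless $a_i\le\delta_i$ for all $i$. So only finitely many tensors are chosen altogether.

\begin{lem}\label{free}
The vectors $q^{-\ell_S(x)}\tilde x$, where $S$ is a set of strands and $x\in\mathcal B(X_S)$, form a basis of $\overline X$. The map $f\mapsto\hat f$ is an isomorphism from $H(X)$ to the dual of $\overline X$.
\end{lem}

The proof is in section~\ref{lemmas}. For $x\in\mathcal B(X)$, let $f_x\in H(X)$ be the element of the dual basis which corresponds to $x$. These finitely many vertices depend only on $\mathfrak g$, on $\mu$ and on the choices above.

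\begin{thm}\label{basis}
Let $\mathfrak g$ be any simple Lie algebra, let $\mu$ be fundamental, and let $\lambda-\mu$ be dominant. The webs $D_S(f_x)$, where $s_i\le\delta_i$ for all $i$ and $x\in\mathcal B(X_S)$, form a basis of $H(X)$. With $B$ and $u$ given by \eqref{B} and \eqref{u},
$$P_X=\sum_S\sum_{x\in\mathcal B(X_S)}q^{(\lambda-\lambda_S,\delta)-2\ell_S(x)}\,\frac{\eps(u(\lambda)x)}{B(\lambda)}\,D_S(f_x).$$
\end{thm}

\begin{proof}
Let $x\in\mathcal B(X_S)$ and $y\in\mathcal B(X_T)$. We evaluate the functional of $D_S(f_x)$ on $q^{-\ell_T(y)}\tilde y$. The value is zero unless $T\subset S$. If $T\subset S$, we insert the top vectors first on $S\setminus T$ and then outside $S$, and the two exponents $\ell$ add up. By \eqref{insert}, the value is that of $\hat f_x$ on the basis vector of $\overline{X_S}$ indexed by $(T,y)$. This is $1$ if $(T,y)=(S,x)$ and $0$ otherwise.

So the webs form the basis dual to that of Lemma~\ref{free}, and the coefficient of $D_S(f_x)$ is $q^{-\ell_S(x)}\hat P_X(\tilde x)$. Lemma~\ref{key} and \eqref{insert} give its value.
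\end{proof}

The number $\eps(u(\lambda)x)$ is computed on the boundedly many strands of $S$, and it is a fixed Laurent polynomial in the $q_i^{a_i}$. The positions of the strands enter only through a power of $q$.

\section{Single clasp expansions for the quantum $\mathfrak{sl}(N)$}\label{secsl}

For $0\le i\le N$ let $V^i$ be the $i$-th quantum exterior power. It has a basis $v_C$ indexed by the $i$-element subsets of $\{1,\dots,N\}$. The operator $F_r$ replaces $r$ by $r+1$ when this is possible and gives zero otherwise. The top vector is $v_{\ul i}$, where $\ul i=\{1,\dots,i\}$. Let $\nu(A,C)$ be the number of pairs $a<c$ with $a\in A$ and $c\in C$. In our conventions the trivalent vertices of \cite{CKM} are the intertwiners
$$v_A\ot v_C\mapsto(-q)^{-\nu(A,C)}v_{A\cup C},\qquad v_D\mapsto\sum_{D=A\sqcup C}(-q)^{\nu(C,A)}v_A\ot v_C .$$
The first is zero if $A$ meets $C$, and in the second the sizes of $A$ and $C$ are fixed. The bigon on $V^2$ is $-[2]$, as in \cite{Kim}.

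A \emph{rung} splits some elements off one strand and merges them into its neighbor. For $k\le i\le m\le\min(i+k,N)$, two rungs form the square
$$Q_m\colon V^k\ot V^i\to V^{k+i-m}\ot V^m\to V^i\ot V^k .$$
It satisfies
\begin{equation}\label{square}
(\eps\ot1)Q_m(v_C\ot v_{\ul i})=\begin{cases}v_C&\text{if }|C\cup\ul i|=m,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the first rung must move exactly $C\setminus\ul i$. With $A=C\cap\ul i$, the four vertices then contribute $1$, $1$, $(-q)^{\nu(A,\ul i\setminus A)}$ and $(-q)^{-\nu(A,\ul i\setminus A)}$.

Let $\lambda\ne0$ be any dominant weight. Order the strands so that $k=i_1\le i_2\le\dots\le i_n$, and take $\mu=\omega_k$. Let $D(m_2,\dots,m_n)\in H(X)$ be the ladder which carries the first strand to the right through the squares $Q_{m_2},\dots,Q_{m_n}$, followed by the clasp $\pi$ on the other $n-1$ strands.

\begin{thm}\label{sln}
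We have
$$P_X=\sum\ \prod_{j=2}^n\frac{[j-1+i_j-k]}{[j-1+m_j-k]}\ D(m_2,\dots,m_n),$$
where the sum is over $m_2\le\dots\le m_n$ with $i_j\le m_j\le\min(i_j+k,N)$. These ladders are linearly independent.
\end{thm}

For example, let $N=3$ and $\lambda=(a,b)$ with $a\ge1$. Put $m_1=1$. A ladder is determined by the numbers $p\ge1$ and $l\ge0$ of strands of colors $1$ and $2$ with $m_j=i_j$. The product telescopes to $[p][a+l+1]/([a][a+b+1])$. These are the coefficients of \cite[Theorem 3.2]{Kim}, with the two colors exchanged.

\begin{proof}
Let $P_j$ be the map $P$ for the first $j$ strands, and let $\lambda_j$ be their weight. The map $\phi_j=(\eps\ot1)P_j$ is a $U^-$-linear surjection onto $V^k$. Fix $j\ge2$ and put $i=i_j$. For an intertwiner $R\colon V^k\ot V^i\to V^i\ot V^k$ consider
\begin{equation}\label{step}
(\pi\ot1)(1\ot R)(P_{j-1}\ot1).
\end{equation}
This map and $P_j$ both come from $\Hom_U(V_{\lambda_{j-1}}\ot V^i,V_{\lambda_j-\omega_k}\ot V^k)$. The partitions $\lambda_{j-1}$ and $\lambda_j-\omega_k$ have at most $i$ rows, and their first $k$ rows have length $j-1$. The second is obtained from the first by adding one box to each of the rows $k+1,\dots,i$. By Pieri's rule, a common summand is obtained from $\lambda_j-\omega_k$ by adding boxes to the rows $1,\dots,k-s$ and $i+1,\dots,i+s$, where $0\le s\le\min(k,N-i)$. So the dimension of this space is at most the number of squares. By \eqref{square}, the maps \eqref{step} given by the squares are linearly independent. Hence $P_j$ equals \eqref{step} for some $R=\sum_sc_sQ_{i+s}$, and $c_0=1$.

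We prove by induction on $j$ that
\begin{equation}\label{ratio}
[z]\,c_t=[z+1]\,c_{t+1},\qquad z=j-1+i-k+t,
\end{equation}
for $0\le t<\min(k,N-i)$. The map $T=(\eps\ot1)R$ is $U^-$-linear, and $\phi_j=T(\phi_{j-1}\ot1)$. Put $A=\ul{k-t-1}\cup\{i+2,\dots,i+t+1\}$. For $k-t\le r\le i+1$ put $x_r=v_{A\cup\{r\}}$ and $w_r=v_{\ul{i+1}\setminus\{r\}}$. For $r\le i$ we have
$$F_r(x_r\ot w_{r+1})=q^{-1}x_{r+1}\ot w_{r+1}+x_r\ot w_r .$$
By \eqref{square}, $T(x_{i+1}\ot w_{i+1})=c_{t+1}x_{i+1}$ and $T(x_i\ot w_{i+1})=c_tx_i$. For $r<i$ the vector $T(x_r\ot w_{r+1})$ is zero because of its weight. Thus
\begin{equation}\label{T}
T(x_r\ot w_r)=(-q)^{r-i}(c_t-q^{-1}c_{t+1})\,x_{i+1}\qquad(r\le i).
\end{equation}

Let $j=2$. The vector $\sum_{r=k-t}^{i+1}(-q)^rx_r\ot w_r$ is a multiple of the image of $v_A\ot v_{\ul{i+1}}$ under a rung. The source of this rung has a lower top weight, so $\phi_2=T$ kills the vector. By \eqref{T},
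\begin{equation}\label{rel}
(1+q^{-2}+\dots+q^{2-2z})(c_t-q^{-1}c_{t+1})=q\,c_{t+1},
\end{equation}
which is equivalent to \eqref{ratio}.

Let $j>2$, and mark by a prime the data of the step $j-1$, with the same $t$. Put $y_r=v_{\ul{i'-1}\cup\{r\}}$ for $i'\le r\le i+1$. The vector $\xi=\sum_{r=i'}^{i+1}(-q)^ry_r\ot w_r$ again comes by a rung from a lower top weight. Since $\phi_{j-2}$ is onto, $T(T'\ot1)$ kills $x_{i'}\ot\xi$. We have $T'(x_{i'}\ot y_{i'})=c'_tx_{i'}$. Applying $F_{i'},\dots,F_{r-1}$ and using the induction hypothesis, we find for $r>i'$ that
$$T'(x_{i'}\ot y_r)=(c'_t-q^{-1}c'_{t+1})\,x_r=c'_t\,\frac{q^{z'}}{[z'+1]}\,x_r .$$
Here $c_t'\ne0$, so $T$ kills
$$(1+q^{-2}+\dots+q^{-2z'})(-q)^{i'}x_{i'}\ot w_{i'}+\sum_{r=i'+1}^{i+1}(-q)^rx_r\ot w_r .$$
As $z=z'+i-i'+1$, equation \eqref{T} gives \eqref{rel} again. This proves \eqref{ratio}.

Consequently $c_s=[j-1+i-k]/[j-1+i+s-k]$. Iterating \eqref{step} gives the formula of the theorem, summed over all sequences in the given ranges.

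It remains to evaluate $(\eps\ot1)D(m_2,\dots,m_n)$ on a string. By \eqref{square} and $U^-$-linearity, the result is found as follows. Start with $v_{\ul k}$ and let the letters act in turn. If the current vector is $v_{C_j}$ when the strand $j$ is read, keep it if $|C_j\cup\ul{i_j}|=m_j$, and replace it by zero otherwise. The number $|C\cup\ul i|$ does not decrease when $i$ grows or when a letter acts. So the ladder is zero unless $m_2\le\dots\le m_n$. For such a sequence there is a string with $C_j=\{m_j-k+1,\dots,m_j\}$ for all $j$. The given ladder is nonzero on this string and all the others vanish on it, which proves the independence.
\end{proof}

\section{Single clasp expansions for the quantum $\mathfrak{sp}(4)$}\label{secsp}

Let $V=V_{\omega_1}$ be the single strand, of dimension $4$, and $W=V_{\omega_2}$ the double strand. We use Kuperberg's webs \cite{Kup} with the normalization of \cite{Bod}. The trivalent vertices $\mm\colon V\ot V\to W$ and $\sss\colon W\to V\ot V$, which merge and split, satisfy $\mm\sss=-[2]$. With $\cap$ and $\cup$ the cap and the cup of $V$, the tetravalent vertex
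$$\xx=\sss\mm-\tfrac1{[2]}\cup\cap$$
is invariant under rotation. It is the tetravalent vertex of \cite{Kim} divided by $[2]$.

Let $X=V^{\ot a}\ot W^{\ot b}$ with $a\ge1$, and let $\mu=\omega_1$. We bend the free strand and expand
$$\Phi=(1\ot\cap)(P_X\ot1)\colon V^{\ot a}\ot W^{\ot b}\ot V\to V_{(a-1,b)} .$$
At each level of a web we number the single strands from the left. The \emph{gap} $j$ lies between the single strands $j$ and $j+1$, and a subscript $j$ on $\xx$ or $\cap$ refers to these two strands. We need four planar pieces.

\begin{itemize}
\item $A_{m,n}=\cap_n\xx_{n-1}\cdots\xx_m=\cap_m\xx_{m+1}\cdots\xx_n$ is the arc from the single strand $m$ to the single strand $n+1$. It meets the strands in between in tetravalent vertices.
\item $R_n$ splits the first double strand and then applies $A_{n,a}$.
\item $C_l$ splits the $l$-th double strand, and also the next strand if that is double. It then caps the right leg of the $l$-th double strand with its right neighbor.
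\item $Z_j$ is the zigzag $V\ot W^{\ot k}\ot V\to W^{\ot(k+1)}$ across the gap $j$. It splits the $k$ double strands there and merges the $2k+2$ single strands in consecutive pairs.
\end{itemize}

Our webs are of three types, and each is followed by the clasp $\pi$ of weight $(a-1,b)$.

\smallskip
\noindent Type I: for $1\le m\le n\le a$, let $D^{\rm I}_{m,n}=A_{m,n}$, except that $D^{\rm I}_{m,a}=Z_aR_m$ if $b\ge1$.

\smallskip
\noindent Type II: for $1\le m\le a$ and $1\le l\le b$, let $D^{\rm II}_{m,l}=Z_mZ_{a+2}C_l$, except that $D^{\rm II}_{m,b}=Z_mC_b$.

\smallskip
\noindent Type III: for $1\le m<n\le a$ and $0\le l<b$, let $D^{\rm III}_{m,n,l}=Z_mZ_nC_l$, except that $D^{\rm III}_{m,n,0}=Z_mR_n$.

\smallskip
For the weight $(1,1)$ there are two webs, and the next theorem says that $\Phi=D^{\rm II}_{1,1}+\frac{[3]}{[5]}D^{\rm I}_{1,1}$.

\begin{thm}\label{sp4}
For $a\ge1$ and $b\ge0$ these webs form a basis of $\Hom_U(X\ot V,V_{(a-1,b)})$, and
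\begin{align*}
\Phi={}&\sum_{m\le n}[m]\,\frac{[a+1][a+2b+2](q^{n+1}+q^{-n-1})-[2b][n]}{[a][a+2b+2][2a+2b+2]}\,D^{\rm I}_{m,n}\\
&+\sum_{m,l}\frac{[m][a+2l+2]}{[a][a+2b+2]}\,D^{\rm II}_{m,l}\\
&-\sum_{m<n,\,l}\frac{\theta_{m,n}[n-1][2b-2l]}{[a][a+2b+2][2a+2b+2]}\,D^{\rm III}_{m,n,l},
\end{align*}
where $\theta_{m,n}=[2][m]$ for $m\le n-2$ and $\theta_{n-1,n}=[n]$.
\end{thm}

For $b=0$ this is \cite[Theorem 4.2]{Kim}. The remaining weights $(0,b)$ are those of \cite[Theorem 4.4]{Kim}.

For the proof we write the two letters as $\A$ and $\B$ and introduce the strings
\begin{align*}
t^{\rm I}_{m,n}&=V^m\A\B V^{n-m}\A V^{a-n}W^bV,\\
t^{\rm II}_{m,l}&=V^m\A V^{a-m}W^l\B W^{b-l}\A V,\\
t^{\rm III}_{m,n,l}&=V^m\A V^{n-m}\A V^{a-n}W^l\B W^{b-l}V\qquad(m\le n-2),\\
t^{\rm III}_{n-1,n,l}&=[2]^{-1}\,V^n\A\A V^{a-n}W^l\B W^{b-l}V .
\end{align*}
We scale the top vector of $W$ so that $\mm(V\A V)=W$. We also rescale $\cap$ and $\cup$ by inverse factors so that $\cap(V\A\B\A V)=1$. This leaves $\xx$ unchanged and multiplies both sides of the theorem by the same factor.

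\begin{lem}\label{dual}
For each of the webs $D$ above, $\eps D$ is $1$ on the string with the same type and indices, and $0$ on the other strings $t$.
\end{lem}

The proof is in section~\ref{lemmas}.

\begin{proof}[Proof of Theorem~\ref{sp4}]
Here $\delta=2\alpha_1+\alpha_2$. Put $c=a+1$. The subspaces of $X\ot V$ of depths $\delta$, $\alpha_1+\alpha_2$ and $2\alpha_1$ have dimensions
$$c+b+c(c-1)+cb+\tbinom c2b,\qquad c+b+cb,\qquad\tbinom c2 .$$
By Weyl's character formula, the multiplicity of $V_{(a-1,b)}$ is the first number minus the other two, which is $(b+1)\binom{a+1}2$. This is also the number of our webs. By Lemma~\ref{dual} they form a basis, and the coefficients are the numbers $\eps\Phi(t)$. If $t=xV$, then $\eps\Phi(t)=\hat P_X(x)$.

The operator $E_i$ acts on a string by deleting one letter $i$ in all possible ways. The coefficient is $[\langle\eta,\alpha_i^\vee\rangle]_{\alpha_i}$, where $\eta$ is the weight of the part before that letter. Let $x$ be a string of depth $\delta$ whose letters $\A$ are preceded by $m\le n$ single strands, and whose letter $\B$ is preceded by $l$ double strands. We get the following values.
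$$\begin{array}{c|ccc}
\text{order}&\eps(E_2E_1^2x)&\eps(E_1E_2E_1x)&\eps(E_1^2E_2x)\\ \hline
\A\B\A&[m][n+1][2l]&[m][n][2l+1]&[m][n-1][2l+2]\\
\A\A\B&[m][n-1][2l]&[m][n-1][2l+2]&[m][n-1][2l+4]\\
\B\A\A&[m+2][n+1][2l]&[m+1][n][2l]&[m][n-1][2l]
\end{array}$$
Put $g=[a+1][a+2b+2]$, note that $g-[2b+2]=[a][a+2b+3]$, and let
$$e=-[a][a+2b+3]E_2E_1^2+\bigl(g(q^2+q^{-2})-[2b]\bigr)E_1E_2E_1-gE_1^2E_2 .$$
Using $[r+k][s+k]-[r][s]=[k][r+s+k]$ and $[r+k][s]-[r][s+k]=[k][s-r]$, we obtain
$$\eps(ex)=\begin{cases}
[m]\bigl(g(q^{n+1}+q^{-n-1})-[2b][n]\bigr)&\text{for }\A\B\A,\ l=0,\\
[m][a+2l+2][2a+2b+2]&\text{for }\A\B\A,\ n=a,\\
-[2][m][n-1][2b-2l]&\text{for }\A\A\B,\\
0&\text{for }\B\A\A,\ m=n=a.
\end{cases}$$
In the second line both sides are linear combinations of $q^{\pm2l}$, so it suffices to check it at $2l=0$ and $2l=-1$.

Taking $m=n=a$ and $l=b$ shows that $\eps(eyv_\lambda)=[a][a+2b+2][2a+2b+2]\chi(y)$ for the three monomials $y$ which span $U^-_\delta$. By Lemma~\ref{hat}, $\hat P_X(x)$ is $\eps(ex)$ divided by this product. The first three lines now give the coefficients of types I, II and III.
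\end{proof}

\section{Applications of the expansions}\label{app}

\subsection{Complete expansions}

Let $X_j$ consist of the first $j$ strands of $X$, and apply Theorem~\ref{product} to $X_j$ with $\mu=\omega_{i_j}$. For each term choose a braid $c_S'$ from $(X_j)_{S^c}\ot(X_j)_S$ to $X_j$ as follows. It first reorders $S$ so that its last strand has color $i_j$, and then reorders the first $j-1$ strands. Put
$$T_j=\sum_S\kappa_S\frac{B(\lambda_S)}{B(\lambda_j)}\,c_S'\,(1\ot J_{(X_j)_S})\,c_S ,$$
where $\lambda_j$ is the top weight of $X_j$.

\begin{cor}
Every clasp of every simple Lie algebra is given by
$$J_X=(T_2\ot1)(T_3\ot1)\cdots(T_{n-1}\ot1)\,T_n .$$
The right side involves only crossings and a finite list of clasps depending on $\mathfrak g$.
\end{cor}

\begin{proof}
Our crossings preserve top vectors, so they are absorbed by $\pi$ and by $\iota$. Composing Theorem~\ref{product} with $\iota\ot1$ therefore gives $J_{X_j}=(J_{X_{j-1}}\ot1)T_j$.
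\end{proof}

The clasps of the finite list are in turn expanded by Theorem~\ref{basis}.

\subsection{Denominators and the size of the vertices}

\begin{prop}
Let $\mu$ be fundamental, let the strands be sorted by color, and suppose that $a_i\ge\delta_i$ for all $i$. As rational functions of the $q_i^{a_i}$ over $\mathbb C(q)$, the coefficients of Theorem~\ref{basis} have least common denominator $B(\lambda)$. Moreover, $P_X$ is not a linear combination of webs $D_S(f)$ each of which has $s_i<\delta_i$ for some $i$.
\end{prop}

\begin{proof}
Let $S$ have $\delta_i$ strands of each color $i$. The part of $X_S^\circ$ of depth at most $\delta$ is spanned by $x=\bigotimes_i(F_iv_{\omega_i})^{\ot\delta_i}$. So $\mathcal B(X_S)$ consists of a multiple of $x$.

On $U^+x$ the generators satisfy $E_jE_i=q^{(\alpha_i,\alpha_j)}E_iE_j$ for $i<j$. These relations imply the Serre relations, so they define a quotient of $U^+$ which is a quantum polynomial ring. The quotient map is a case of Feigin's homomorphism. By the recursion \eqref{rec} below, the image of $u(\lambda)$ is $q^{c+(\gamma,\lambda)}\prod_iE_i^{\delta_i}$ for some fixed $c$ and $\gamma$. Also $\eps(\prod_iE_i^{\delta_i}x)\ne0$. Hence $\eps(u(\lambda)x)$ is an invertible Laurent polynomial, which proves the first claim. The second follows because $\hat P_X(\tilde x)\ne0$, while the functionals of the webs in question vanish on $\tilde x$.
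\end{proof}

\subsection{A coefficient which is not a product}

\begin{prop}
For the $\mathfrak{sp}(4)$ clasp of weight $(2,1)$, the coefficient of $D^{\rm I}_{1,1}$ is not a ratio of products of quantum integers, even up to a sign and a power of $q$.
\end{prop}

\begin{proof}
By Theorem~\ref{sp4} it equals $q^{-8}f(q)/([6][8])$, where
$$f=q^{16}+q^{14}+3q^{12}+2q^{10}+3q^8+2q^6+3q^4+q^2+1 .$$
If it were such a ratio, $f$ would be a product of cyclotomic polynomials. Since $f(1)=17$, one factor would have order a power of $17$. By degree, $f$ would be the cyclotomic polynomial of order $17$, which it is not.
\end{proof}

\section{Proofs of the lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $M(\lambda)$ be the Verma module. Let $\tau$ be the antiautomorphism of $U$ which exchanges $E_i$ with $F_i$ and fixes $K_i$. We show that $u(\lambda)$ has the stated form and that
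\begin{equation}\label{shap}
\eps(u(\lambda)\,y\,v_\lambda)=B(\lambda)\chi(y)\qquad(y\in U^-_\delta)
\end{equation}
in $M(\lambda)$, for every integral $\lambda$. The last claim of the lemma follows by passing to $V_\lambda$ and using Lemma~\ref{hat}.

\smallskip
\emph{Step 1.} Assume that all $n_t$ are negative. Put
$$\mu_t=s_{j_t}\cdots s_{j_1}\mu,\qquad\lambda_t=s_{j_t}\cdots s_{j_1}(\lambda+\rho)-\rho ,$$
and let $x_t=F_{j_t}^{(k_t)}\cdots F_{j_1}^{(k_1)}v_\mu$, an extremal vector of weight $\mu_t$. We construct $U^+$-linear maps $\sigma_t\colon V_\mu\to M(\lambda_t)$ of weight $\lambda_t-\mu_t$ by downward induction. The map $\sigma_r$ sends $\bar v$ to $v_{\lambda_r}$ and kills the other weight spaces.

For a $U$-module $M$, the linear maps $V_\mu\to M$ form a $U$-module by the opposite coproduct. Explicitly,
$$E_i\cdot\sigma=(E_i\sigma-\sigma E_i)K_i^{-1},\qquad F_i\cdot\sigma=F_i\sigma-K_i^{-1}\sigma K_iF_i .$$
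Write $F=F_{j_t}$, $k=k_t$ and $p=-n_t$, and take quantum integers at $q_{j_t}$. The vector $F^pv_{\lambda_t}$ generates a copy of $M(\lambda_{t-1})$ in $M(\lambda_t)$. The map $\sigma_t$ is killed by all $E_i$, and its weight pairs with $\alpha_{j_t}^\vee$ to $p+k-1$. Hence
$$\sigma_{t-1}=F^{p+k}\cdot\sigma_t=\sum_m(-1)^m\qbin{p+k}{m}F^{p+k-m}\sigma_tF^m$$
is $U^+$-linear. The operator $F$ is locally nilpotent on $M(\lambda_t)/M(\lambda_{t-1})$, and so on the maps from $V_\mu$ to this quotient. By the theory of $\mathfrak{sl}(2)$, $F^{p+k}$ kills the image of $\sigma_t$ there. Thus $\sigma_{t-1}$ takes values in $M(\lambda_{t-1})$.

On $x_{t-1}$ only the term $m=k$ survives. Indeed $F^{k+1}x_{t-1}=0$, and for $m<k$ the weight of $\sigma_t(F^mx_{t-1})$ exceeds $\lambda_t$. So
$$\sigma_{t-1}(x_{t-1})=[n_t-1]\cdots[n_t-k]\,F^p\sigma_t(x_t),$$
and therefore $\sigma_0(v_\mu)=B(\lambda)v_\lambda$.

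On $\bar v$ only the term $m=0$ survives. Define $u_t\in U^+$ by $\sigma_t(\bar v)=\tau(u_t)v_{\lambda_t}$. Then $u_r=1$ and
\begin{equation}\label{rec}
E_{j_t}^{-n_t}\,u_{t-1}=u_t\,E_{j_t}^{k_t-n_t}.
\end{equation}
So $u_0=u(\lambda)$, and this element lies in $U^+_\delta$. The vector $\bar v$ has norm $1$ for the contravariant form defined by $\tau$, whence $\tau(y)\bar v=\chi(y)v_\mu$. The symmetry of the contravariant form on $M(\lambda)$ now gives
$$\eps(u_0yv_\lambda)=\eps(\tau(y)\sigma_0(\bar v))=\eps(\sigma_0(\tau(y)\bar v))=B(\lambda)\chi(y).$$

\smallskip
\emph{Step 2.} The Serre relations say that, in the skew field, each $E_j$ is annihilated by a polynomial in the conjugation by $E_i$ whose roots are distinct powers of $q_i$. Hence every element of $U^+$ is a sum of eigenvectors of this conjugation, with powers of $q_i$ as eigenvalues. Also $q_{j_t}^{n_t}=q^{(\beta_t,\lambda+\rho)}$.

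Suppose that $u_t$ is a Laurent polynomial in the $z_i=q^{(\alpha_i,\lambda)}$ with coefficients in $U^+$. By \eqref{rec}, $u_{t-1}$ is a Laurent polynomial with coefficients in the skew field. The weights of Step 1 are Zariski dense in the variables $z_i$, and at these weights the values lie in $U^+$. So the coefficients lie in $U^+$. By induction, $u(\lambda)$ is a Laurent polynomial with coefficients in $U^+_\delta$. Both sides of \eqref{shap} are now Laurent polynomials, so it holds for all $\lambda$.

\smallskip
\emph{Step 3.} Let $G$ be the matrix of the pairing $\eps(eyv_\lambda)$ between $U^+_\delta$ and $U^-_\delta$, so that \eqref{shap} reads $Gu=B\chi$. For $y\in U^-$ one has
$$E_iy-yE_i=\frac{K_ir_i(y)-r_i'(y)K_i^{-1}}{q_i-q_i^{-1}}$$
with the usual skew derivations $r_i,r_i'$. A homogeneous element of nonzero degree which is killed by all $r_i$, or by all $r_i'$, is zero \cite[1.2.15, 3.1.6]{Lus}. It follows that the exponents of $z_i$ in $G$ lie in $\{-\delta_i,2-\delta_i,\dots,\delta_i\}$, and that the coefficients of $\prod z_i^{\delta_i}$ and of $\prod z_i^{-\delta_i}$ are invertible matrices. Hence, for a fixed $i$, the coefficients of $z_i^{\pm\delta_i}$ are invertible over the field of rational functions in the other variables.

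By \eqref{B}, the exponents of $z_i$ in $B$ lie in $\{-d_i,2-d_i,\dots,d_i\}$. Comparing the highest and the lowest powers of $z_i$ in $Gu=B\chi$ gives $|\gamma_i|\le d_i-\delta_i$. The substitution $z_i\mapsto-z_i$ gives the parity of $\gamma_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{free}]
Extend $x\mapsto q^{-\ell_S(x)}\tilde x$ linearly to $X_S^\circ$. By the formula for $\Delta F_i$, this map commutes with each $F_i$ modulo pure tensors whose support strictly contains $S$. Downward induction on the size of the support shows that the given vectors span $\overline X$. Together with Lemma~\ref{hat}, this gives
$$\dim H(X)\le\dim\overline X\le\sum_S\dim\overline{X_S^\circ}.$$
It suffices to show that the two ends are equal. Under specialization to $q=1$ the left end does not change and the right end cannot decrease. So we may work with $\mathfrak g$ itself.

For an $\mathfrak n^-$-module $M$ graded by depth, let $\mathcal H_k(M)$ be the part of depth $\delta$ of $H_k(\mathfrak n^-,M\ot V_\mu^*)$. Since $V_\mu^*=U(\mathfrak n^-)/\sum U(\mathfrak n^-)F_i^{\mu_i^*+1}$, we have $\mathcal H_0(M)=\overline M$. For $M=X$ the depth $\delta$ corresponds to the weight $\lambda-\mu$, so $\dim\mathcal H_0(X)=\dim H(X)$. By Kostant's theorem \cite{Kos}, the weights of $H_k(\mathfrak n^-,V_\nu)$ are the $w(\nu+\rho)-\rho$ with $w$ of length $k$. As $\mu$ is fundamental, $\lambda-\mu+\rho$ is dominant. Hence $\mathcal H_k(X)=0$ for all $k>0$ and all sequences of colors.

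Consider now the tensor products $M$ whose factors are of the form $V_\omega$ or $V_\omega^\circ$. There are exact sequences
$$0\to V_\omega^\circ\ot M\to V_\omega\ot M\to M\to0 .$$
By the long exact sequence and induction on the number of factors $V_\omega^\circ$, we get $\mathcal H_k(M)=0$ for $k>0$ and all such $M$. So $\dim\mathcal H_0$ is additive on these sequences. Applying this to each strand in turn gives $\dim\mathcal H_0(X)=\sum_S\dim\mathcal H_0(X_S^\circ)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dual}]
We first collect rules which hold inside any string. Since $F_1$ and $K_1$ act trivially on the top vector of $W$, and $F_2$ and $K_2$ on that of $V$, letters slide:
$$\A W=W\A,\qquad \B V=V\B .$$
Let $f$ be an intertwiner on a run of consecutive strands which lowers the top weight by $\beta$. Let $\gamma$ be the sum of the roots of the letters between the first and the last strand of the run. By the formula for $\Delta F_i$, at the moment when the last strand is read every term has depth at most $\gamma$ on the run. Equality holds only when all these letters act inside the run. Later letters commute with $f$. So $f$ kills the string unless $\gamma\ge\beta$, and if $\gamma=\beta$ its effect may be computed on the run alone. We call this \emph{locality}. The values of $\beta$ for $\mm$, $\cap$ and $R_n$ are $\alpha_1$, $\delta$ and $\alpha_1+\alpha_2$. For $C_l$ the value is $\alpha_2$ if $l<b$ and $\alpha_1+\alpha_2$ if $l=b$.

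Let $v$ be the top vector of $V$. The map $\sss$ sends the top vector of $W$ to the highest weight vector $v\ot F_1v-qF_1v\ot v$, the scalar being fixed by $\mm\sss=-[2]$. Expanding the coproduct gives, after any initial part of a string,
$$\sss(W)=\A VV-[2]\,V\A V+VV\A,\qquad V\A\A=[2]\,\A V\A-\A\A V .$$
By locality, $\xx$ kills a string with no $\A$ between its two strands, and $\xx(V\A V)=\sss(W)$. In the same way we get
\begin{gather}
\mm(V\A\A V)=[2]\,\A W,\qquad\cap(V\A\A\B\A V)=[2]\,\A,\label{r1}\\
(\mm\ot1)(1\ot\sss)(VW)=WV,\qquad(1\ot\mm)(\sss\ot1)(WV)=VW,\label{r2}\\
(\xx\ot1)(1\ot\sss)(VW)=\sss(W)V.\label{r3}
\end{gather}
The zigzag is a sequence of moves \eqref{r2} followed by $\mm$. So on a string without $\B$, the map $Z_j$ gives zero if the gap $j$ has no letter. It erases a single $\A$ in that gap, and it turns $\A\A$ into $[2]$ times a letter $\A$ in the new gap $j-1$.

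\smallskip
\emph{Webs of type I.} By locality, the arc $A_{m,n}$ kills a string of depth $\delta$ unless all three letters lie between its ends. Their order must be $\A\B\A$, since otherwise the $\B$ slides out. By the two expressions for the arc, the letters $\A$ must lie in the gaps $m$ and $n$. On $V\A\B V^k\A V=V\A V^k\B\A V$ with $k\ge1$, the first vertex $\xx$ produces three terms, and the rest of the arc kills all but $V\,V\A V^{k-1}\B\A V$. By induction the value is $V^k$. This settles the cases $n<a$ and $b=0$.

If $b\ge1$, then $R_m$ kills the strings with $l\ge1$ by locality. The other strings have no letter inside the final part $W^bV$. The web $Z_aR_m$ consists of the moves \eqref{r2} from $W^bV$ to $VW^b$, followed by $A_{m,a}$. So the previous argument applies.

\smallskip
\emph{Webs with $l\ge1$.} By locality, $C_l$ kills the strings of type I and those with a different $l$. From the formula for $\sss(W)$ we get $C_l(W\B W)=VV$ for $l<b$, and $C_b(W\B\A V)=V$. If $l=b$, the string $t^{\rm II}_{m',b}$ is left with one letter, in the gap $m'$, and $Z_m$ gives $1$ if $m=m'$ and $0$ otherwise.

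If $l<b$, assign the index $n=a+2$ to the webs and strings of type II. The string with indices $m',n'$ is left with letters $\A$ in the gaps $m'\le n'-2$, or with $[2]^{-1}\A\A$ in the gap $n'=m'+1$. If $n=n'$, then $Z_n$ leaves one letter in the gap $m'$, with coefficient $1$. If $n=m'\le n'-2$, it leaves one letter in the gap $n'-2>m$. In all other cases it gives zero. Hence $Z_mZ_n$ gives $1$ if $(m,n)=(m',n')$ and $0$ otherwise.

\smallskip
\emph{The webs $Z_mR_n$ with $m<n$.} By locality, $R_n$ kills the strings with $l\ge1$, and also $t^{\rm I}_{m',n'}$ for $m'<n$. It kills every string with no $\A$ in the gap $n$. For $n=a$ this is locality, and for $n<a$ we may apply $\xx_n$ first. The strings which remain are $t^{\rm I}_{n,n'}$, $t^{\rm III}_{m',n,0}$, and $t^{\rm III}_{n,n',0}$ with $n'\ge n+2$.

On $t^{\rm III}_{n,n',0}$ we apply $\xx_n$ and obtain three terms. The rest of $R_n$ commutes with $Z_m$ and begins with $\xx_{n+1}$. A surviving term would need letters $\A$ in both of the gaps $m$ and $n+1$, and no term has both.

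For the other two families we use $A_{n,a}=\cap_n\xx_{n+1}\cdots\xx_a$. Let $y$ be a sequence of letters following the $n$-th strand, and let $z$ be a sequence of symbols $V$ and $\A$. By \eqref{r3} and $\A W=W\A$,
$$R_n(V\,y\,z\,W)=\bigl((\cap\ot1)(V\,y\,\sss(W))\bigr)\,z .$$
This is $Vz$ for $y=\A\B$, and by \eqref{r1} it is $[2]\,\A Vz$ for $y=\A\A\B$. So $t^{\rm I}_{n,n'}$ is left with one letter in the gap $n'>m$, and $Z_m$ kills it. After its $\B$ is slid to the gap $n$, the string $t^{\rm III}_{m',n,0}$ is left with one letter in the gap $m'$, with coefficient $1$. Then $Z_m$ gives $1$ if $m=m'$ and $0$ otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bod} E. Bodish, \emph{Triple clasp formulas for $C_2$ webs}, arXiv:2102.05186.

\bibitem{BW} E. Bodish and H. Wu, \emph{Triple clasp formulas for $G_2$}, arXiv:2112.01007.

\bibitem{Cau} S. Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, arXiv:1207.2074.

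\bibitem{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

\bibitem{DF} R. Dalipi and G. Felder, \emph{Howe duality and dynamical Weyl group}, arXiv:2208.13055.

\bibitem{Elias} B. Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem{ES} P. Etingof and K. Styrkas, \emph{Algebraic integrability of Macdonald operators and representations of quantum groups}, Compositio Math. 114 (1998).

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).

\bibitem{FK} I. Frenkel and M. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).

\bibitem{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983).

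\bibitem{Kas} M. Kashiwara, \emph{The universal Verma module and the $b$-function}, Adv. Stud. Pure Math. 6 (1985).

\bibitem{Kim} D. Kim, \emph{Jones-Wenzl idempotents for rank 2 simple Lie algebras}, arXiv:math/0602504.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).

\bibitem{Kup} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem{Kur} G. Kuroki, \emph{Regularity of quantum tau-functions generated by quantum birational Weyl group actions}, arXiv:1206.3419.

\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{MFF} F. Malikov, B. Feigin and D. Fuks, \emph{Singular vectors in Verma modules over Kac-Moody algebras}, Funct. Anal. Appl. 20 (1986).

\bibitem{MS} S. Martin and R. A. Spencer, \emph{Cell modules for type $A$ webs}, arXiv:2210.09639.

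\bibitem{Mor} S. Morrison, \emph{A formula for the Jones-Wenzl projections}, arXiv:1503.00384.

\bibitem{Wenzl} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987).

\end{thebibliography}

\end{document}
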